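# A short proof of homotopy invariance for the homology of reductive groups over k[t]

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over an infinite field $k$. We give a short proof of Wendt's theorem that $G(k)\to G(k[t])$ is an isomorphism on integral homology. The proof works with degrees of matrix entries and treats all $G$ at once. It does not use the theory of buildings or the Soulé–Margaux theorem, and it needs no hypothesis on the fundamental group of $G$.

## 1. Introduction

**Theorem.** *Let $G$ be a connected reductive group over an infinite field $k$. Then the inclusion $k\subset k[t]$ induces an isomorphism*
$$H_*(G(k),\mathbb Z)\xrightarrow{\ \cong\ }H_*(G(k[t]),\mathbb Z).$$

**Previous results.** For split simply connected $G$, Soulé [So] showed that a sector is a fundamental domain for $G(k[t])$ acting on the Bruhat–Tits building. He deduced homotopy invariance in characteristic $p$ for field coefficients prime to $p$. Knudson [K1] proved the Theorem for $SL_n$. Margaux [M] extended Soulé's fundamental domain to non-split simply connected absolutely almost simple groups.

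Using these results, Wendt [W] proved the Theorem when the order of the fundamental group of $G$ is invertible in $k$. This is the form in which it is still quoted [Bra], and I know of no other proof in that generality.

**What is new.** We compare the action of $G(k[t])$ on a complex $X$ with the action of $G(k)$ on a subcomplex $Y$. Both complexes are contractible, the orbits of cells are the same, and the stabilizers have the same homology. The steps of Wendt's proof are removed or replaced as follows.

| In [W] | Here |
|---|---|
| Reduction to simply connected almost simple groups, by étale cohomology and spectral sequences | Not needed, so the hypothesis on the fundamental group disappears |
| Existence and contractibility of the building of a non-split group (cited) | A set of cosets of matrices, with an explicit contraction (Lemmas 1 and 2) |
| The Soulé–Margaux theorem (cited) | One leading-term computation, the same for split and non-split groups (Lemma 3), and setting $t=0$ |
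| Description of the stabilizers by valued root data (cited) | The degree inequality (1) |
| Vanishing theorems of Nesterenko–Suslin and Hutchinson (cited) | A direct argument with the Künneth formula (Lemma 4) |
| Knudson's filtration of the sector and the computation of the $E^2$-page | Not needed, since two $E^1$-pages agree |

Apart from textbook group homology, the inputs are the Bruhat decomposition of $G(k)$ and the Cartan decomposition of $G(k((t^{-1})))$. Both are stated in §2. Both already underlie the building used in [W], and neither mentions $G(k[t])$.

**Credit.** Letting $G(k[t])$ act on a contractible complex, and finding its orbits by a local argument, goes back to Soulé. Our $X$ is a matrix model of the building in the spirit of Goldman and Iwahori [GI], though we never need this identification. For the role of $Y$ when $G=SL_n$, compare [K2]. Lemma 4 adapts the "centre kills" argument of Nesterenko and Suslin [NS], which Knudson first applied to these stabilizers. We phrase it with the group ring element used by Schlichting [Sch, §2].

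## 2. Notation and two classical decompositions

Put $\Gamma=G(k[t])$, $K=k((t^{-1}))$ and $O=k[[t^{-1}]]$.

Fix a maximal $k$-split torus $S$ of $G$ and a closed embedding $G\subset SL_n$ in which $S$ is diagonal. A cocharacter of $S$ has the form $a\mapsto a^\lambda=\operatorname{diag}(a^{\lambda_1},\dots,a^{\lambda_n})$ with $\lambda\in\mathbb Z^n$. Let $A\subset\mathbb R^n$ be the real span of these $\lambda$. The coordinates of any point of $A$ sum to $0$. The group $N=N_G(S)(k)$ acts linearly on $A$.

For $v\in A$, the groups
$$P_v=\{g\in G: g_{ij}=0\text{ if }v_i<v_j\},\qquad U_v=\{g\in G:(g-1)_{ij}=0\text{ if }v_i\le v_j\}$$
are a parabolic $k$-subgroup containing $S$ and its unipotent radical.

**(B) Bruhat decomposition.** *Let $\xi,v\in A$. Every $m\in G(k)$ can be written as $m=uwp$ with $u\in P_\xi(k)$, $w\in N$, $p\in P_v(k)$ and $w^{-1}uw\in U_{-v}(k)$.*

This is the usual normal form. Let $R$ be the unipotent radical of a minimal parabolic $k$-subgroup lying between $S$ and $P_\xi$. Then $G(k)=R(k)\,N\,P_v(k)$ by [Bo, 21.15]. Since $R$ is the product of its root subgroups in any order [Bo, 21.9], we have $R(k)=(R\cap wU_{-v}w^{-1})(k)\cdot(R\cap wP_vw^{-1})(k)$. The second factor is absorbed into $p$.

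**(C) Cartan decomposition.** *Every element of $G(K)$ lies in $G(O)\,t^\lambda\,G(O)$ for some cocharacter $\lambda$ of $S$.*

This goes back to Iwahori–Matsumoto and Bruhat–Tits. See [AHH, Theorem 1.3 and Remark 3.5] for a short proof, valid over any $k$, that does not use buildings.

## 3. The complex

Let $L\supset K$ be the field of formal series $\sum_{r\in\mathbb R}c_rt^r$, with $c_r\in k$, that have only finitely many exponents above any given bound. The degree of a series is its largest exponent, and $\deg0=-\infty$. Call a matrix over $L$ *bounded* if all its entries have degree $\le0$. By Cramer's rule, the bounded elements of $SL_n(L)$ form a subgroup $\mathcal B$.

For $x\in A$ put $t^x=\operatorname{diag}(t^{x_1},\dots,t^{x_n})\in S(L)$. Then $wt^xw^{-1}=t^{wx}$ for $w\in N$. We identify $x$ with the coset $t^x\mathcal B\in SL_n(L)/\mathcal B$, and define sets of cosets
$$X=G(K)\cdot A,\qquad Y=G(k)\cdot A.$$
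For $g\in G(K)$ and $x,y\in A$, the equation $gx=y$ says that $t^{-y}gt^x$ is bounded. That is,
$$gx=y\iff \deg g_{ij}\le y_i-x_j\quad\text{for all }i,j.\tag{1}$$

To define cells, choose a finite set of nonzero integral linear forms $f$ on $\mathbb R^n$ that is stable under permuting coordinates. We require it to contain the forms $z_i$, the forms $z_i-z_j$ for $i\neq j$, and a system of equations for $A$. The hyperplanes $f=c$, for $c\in\mathbb Z$, cut $\mathbb R^n$ into relatively open bounded polytopes with rational vertices, which we call *cells*. The subspace $A$ is a union of cells.

**Lemma 1.** *Let $\sigma,\tau\subset A$ be cells. If $g\in G(K)$ sends a point of $\sigma$ to a point of $\tau$, then it maps $\bar\sigma$ affinely onto $\bar\tau$. If $\sigma=\tau$, then it fixes $\bar\sigma$ pointwise.*

*Proof.* Let $gx=y$ with $x\in\sigma$ and $y\in\tau$. Since $\det g=1$, there is a permutation $\pi$ such that the degrees $d_i=\deg g_{i,\pi(i)}$ have sum $\ge0$. By (1) we have $d_i\le y_i-x_{\pi(i)}$, and the right-hand sides sum to $0$. So equality holds for every $i$.

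The affine map $\theta(z)_i=z_{\pi(i)}+d_i$ permutes the cells and sends $x$ to $y$. Hence $\theta\bar\sigma=\bar\tau$. The inequalities $\deg g_{ij}\le z_{\pi(i)}-z_j+d_i$ hold at $z=x$. By the choice of hyperplanes they hold on all of $\bar\sigma$. So $g=\theta$ on $\bar\sigma$, by (1).

If $\sigma=\tau$, then $g$ fixes the barycentre. The inequalities $\deg g_{ij}\le z_i-z_j$ hold there, and hence on $\bar\sigma$. ∎

By Lemma 1, the translates of the cells of $A$ partition $X$, and their closures are glued affinely along faces. With the weak topology, $X$ is therefore a CW complex on which $G(K)$ acts. The stabilizer of a cell fixes it pointwise. For every subgroup $H\subset G(K)$, the set $HA$ is a subcomplex.

**Lemma 2.** *If $H$ is a subgroup of $G(O)$, then $HA$ is contractible. In particular, $Y$ is contractible.*

*Proof.* Suppose $gx=y$ with $g\in H$ and $x,y\in A$. For $0\le s\le1$,
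$$\deg g_{ij}\le\min(0,\,y_i-x_j)\le sy_i-sx_j,$$
so $g(sx)=sy$. Thus $(hx,s)\mapsto h(sx)$ is a well-defined map $HA\times[0,1]\to HA$. It is continuous because it is continuous on each $h\bar\sigma\times[0,1]$. Since $H$ fixes $0$, it contracts $HA$ to $0$. ∎

The next lemma is the main step.

**Lemma 3.** *Let $H$ be $\Gamma$ or $G(O)$, and let $g\in G(K)$. If $gA$ meets $HA$, then $gA\subset HA$.*

*Proof.* The set $\{y\in A:gy\in HA\}$ is closed, so it suffices to show that it is open. Let $y$ belong to it. After multiplying $g$ on the left by an element of $H$, we may assume that $gy=x\in A$.

*Step 1: pass to the leading term.* The matrix $b=t^{-x}gt^y\in G(L)$ is bounded. Taking the coefficient of $t^0$ is a $k$-algebra homomorphism on series of degree $\le0$. So the constant term $m$ of $b$ lies in $G(k)$. Put
$$g_0=t^x\,m\,t^{-y}.$$
The $(i,j)$ entry of $g_0$ is the term of degree $x_i-y_j$ in $g_{ij}$, so $g_0\in G(K)$.

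The entries of $m^{-1}b-1$ have negative degree. Hence
$$t^{-y-v}\,g_0^{-1}g\;t^{y+v}=t^{-v}(m^{-1}b)\,t^{v}$$
is bounded for all small $v\in A$. This means that $g$ and $g_0$ agree on a neighbourhood of $y$ in $A$. It now suffices to show that $g_0(y+v)\in HA$ for every $v\in A$.

*Step 2: decompose the leading term.* Take $\xi=x$ if $H=\Gamma$, and $\xi=-x$ if $H=G(O)$. Write $m=uwp$ as in (B), and put $h=t^xut^{-x}$. Then
$$g_0\,t^{y+v}=t^x\,uwp\,t^v=h\,t^{x+wv}\cdot w\,(t^{-v}p\,t^v).$$
The matrix $w\,(t^{-v}p\,t^v)$ is bounded, because $p\in P_v(k)$. Therefore $g_0(y+v)=h(x+wv)$.

*Step 3: check that $h\in H$.* The entries of $h$ are $u_{ij}t^{x_i-x_j}$. Since $u\in P_\xi(k)$, the exponents that occur are $\ge0$ if $H=\Gamma$, and $\le0$ if $H=G(O)$. It remains to see that they are integers. Order the basis so that $v_1\ge\dots\ge v_n$, and consider the factorization
$$w^{-1}g_0=(w^{-1}hw)\cdot(t^{w^{-1}x}\,p\,t^{-y})\ \in\ U_{-v}(L)\cdot P_v(L).$$
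The first factor is block lower unitriangular and the second is block upper triangular. Such a factorization is unique and is computed by Gaussian elimination. Since $w^{-1}g_0$ has entries in $K$, so do both factors. Hence $h$ has entries in $K$. ∎

**Corollary.** *The complex $X$ is contractible, and $X=\Gamma A$.*

*Proof.* By (C), $g\cdot0\in G(O)A$ for every $g\in G(K)$. So $X=G(O)A$ by Lemma 3, and $X$ is contractible by Lemma 2.

By Lemma 3 again, both $\Gamma A$ and its complement are unions of translates $gA$. Both are therefore subcomplexes. Since $X$ is connected, the complement is empty. ∎

## 4. Block triangular groups

Fix $\lambda\in\mathbb Z^n$. Call a matrix $h$ *block triangular* if $h_{ij}=0$ whenever $\lambda_i<\lambda_j$. Its *block diagonal part* $\bar h$ is obtained by setting the entries with $\lambda_i\ne\lambda_j$ to zero. On block triangular matrices, $h\mapsto\bar h$ is multiplicative.

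**Lemma 4.** *Let $H\subset GL_n(k[t])$ be a group of block triangular matrices that contains $a^\lambda$ for all $a\in k^\times$. Then the projection $H\to\bar H=\{\bar h:h\in H\}$ is an isomorphism on integral homology.*

*Proof.* It suffices to prove this with coefficients in each prime field. Fix such a field and omit it from the notation. Let $U$ be the kernel of the projection. By the Hochschild–Serre spectral sequence, it suffices to show that $H_*(\bar H,H_q(U))=0$ for each $q>0$.

Let $a\in k^\times$ act on $U$ by conjugation with $a^\lambda$. Since $a^\lambda$ is central in $\bar H$, its action on $H_q(U)$ induces the identity on $H_*(\bar H,H_q(U))$ [Br, III.8]. So it suffices to find $s\in\mathbb Z[k^\times]$ of augmentation $1$ that acts nilpotently on $H_q(U)$.

*Step 1: reduce to an abelian group.* Let $r=\max(\lambda_i-\lambda_j)$ and
$$U^d=\{u\in U:(u-1)_{ij}=0\text{ if }\lambda_i-\lambda_j<d\}.$$
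Then $U=U^1\supset\dots\supset U^{r+1}=1$ is a central series. The entries with $\lambda_i-\lambda_j=d$ identify $V_d=U^d/U^{d+1}$ with an additive group of matrices, on which $a$ acts as multiplication by $a^d$. Put $V=V_1\times\dots\times V_r$, and write $\varphi(a)$ for the action of $a$ on $V$.

The spectral sequence of the central extension $V_d\to U/U^{d+1}\to U/U^d$ is $k^\times$-equivariant and has $E^2=H_*(U/U^d)\otimes H_*(V_d)$. By induction and the Künneth formula, $H_q(U)$ has a finite filtration whose quotients are $k^\times$-subquotients of $H_q(V)$. So it suffices to find an $s$ of augmentation $1$ that kills $H_q(V)$.

*Step 2: construct $s$.* Let $\ell=qr+1$. Since $k$ is infinite, we can choose $a_1,\dots,a_\ell\in k$ such that $a_I=\sum_{i\in I}a_i$ is nonzero for every nonempty $I\subset\{1,\dots,\ell\}$. The element
$$s=-\sum_{I\ne\emptyset}(-1)^{|I|}\,[a_I]$$
has augmentation $1$.

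Expand each power $a_I^d$, and group the monomials by the set $J$ of indices they involve. This gives
$$\varphi(a_I)=\sum_{J\subset I,\ 1\le|J|\le r}\psi_J,$$
where $\psi_J$ does not depend on $I$. By induction on $|J|$, the same formula shows that each $\psi_J$ maps $V$ to itself. Hence $\varphi(a_I)$ factors as
$$V\xrightarrow{\ \text{diagonal}\ }\prod_JV\xrightarrow{\ e_I\ }\prod_JV\xrightarrow{\ \sum\psi_J\ }V.$$
Here $J$ runs over the subsets of $\{1,\dots,\ell\}$ with $1\le|J|\le r$. The map $e_I$ is the identity on the factors with $J\subset I$ and zero on the others. The two outer maps do not depend on $I$.

By the Künneth formula, $H_q(\prod_JV)$ is the direct sum of the spaces $\bigotimes_JH_{q_J}(V)$ with $\sum q_J=q$. For one such summand, let $D$ be the union of the sets $J$ with $q_J>0$. Then $1\le|D|\le qr<\ell$. On this summand, $e_I$ induces the identity if $I\supset D$ and zero otherwise. Since $\sum_{I\supset D}(-1)^{|I|}=0$, the element $s$ kills $H_q(V)$. ∎

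## 5. Proof of the Theorem

Replacing a polynomial by its value at $0$ does not raise its degree. So (1) gives, for $g\in\Gamma$ and $x,y\in A$,
$$gx=y\ \Longrightarrow\ g(0)\,x=y.\tag{2}$$

*Orbits.* Every cell of $X$ is $\Gamma$-equivalent to a cell of $A$, by the Corollary. Every cell of $Y$ is $G(k)$-equivalent to a cell of $A$, by definition. By (2), two cells of $A$ are $\Gamma$-equivalent if and only if they are $G(k)$-equivalent. So a single set $\Sigma$ of cells of $A$ is a set of orbit representatives for both actions.

*Stabilizers.* Let $\sigma\in\Sigma$. Choose a rational point $x\in\sigma$ and a positive multiple $\lambda$ of $x$ that is a cocharacter of $S$. By Lemma 1 and (1),
$$\Gamma_\sigma=\{g\in\Gamma:\deg g_{ij}\le x_i-x_j\text{ for all }i,j\}.$$
For $g\in\Gamma_\sigma$, the polynomial $g_{ij}$ is zero if $\lambda_i<\lambda_j$, and constant if $\lambda_i=\lambda_j$. Thus $g$ is block triangular and has the same block diagonal part as $g(0)$. By (2), $g(0)$ lies in $G(k)_\sigma$.

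The groups $G(k)_\sigma\subset\Gamma_\sigma$ therefore have the same block diagonal image, and both contain every $a^\lambda$. Applying Lemma 4 to each of them shows that the inclusion is an isomorphism on integral homology.

*Comparison.* Since $Y$ and $X$ are contractible, the inclusion $(G(k),Y)\subset(\Gamma,X)$ induces a map between the spectral sequences [Br, VII.7]
$$E^1_{pq}=\bigoplus_{\sigma\in\Sigma,\ \dim\sigma=p}H_q(G(k)_\sigma,\mathbb Z)\ \Longrightarrow\ H_{p+q}(G(k),\mathbb Z),$$
$$E^1_{pq}=\bigoplus_{\sigma\in\Sigma,\ \dim\sigma=p}H_q(\Gamma_\sigma,\mathbb Z)\ \Longrightarrow\ H_{p+q}(\Gamma,\mathbb Z).$$
This map is an isomorphism on $E^1$, hence on the abutments. ∎

## 6. Remarks

**Finite fields.** Only Lemma 4 uses that $k$ is infinite. If $k$ is finite of characteristic $p$, the block diagonal projections of $\Gamma_\sigma$ and $G(k)_\sigma$ have finite $p$-groups as kernels. So the same proof gives the Theorem with coefficients in $\mathbb Z[1/p]$.

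**The role of (C).** The Cartan decomposition serves only to show that $X$ is connected. Given connectedness, Lemma 3 yields both $X=G(O)A$ and $X=\Gamma A$.

For split $G$ one can do without (C). In that case $G(K)$ is generated by $S(K)$, which preserves $A$, and the groups $U_v(K)$. By (1), each element of $U_v(K)$ fixes a large multiple of $v$. So $gA$ meets $A$ for every generator $g$, and $X$ is connected.
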